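\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\tilde{\nu}}

\title{Sharp growth of min-max values and multiplicity of solutions\\
for perturbed subelliptic Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem
\[
-\triangle_X u=f(x,u)+g(x,u)\quad\mbox{in }\Omega,\qquad u\in H^1_{X,0}(\Omega),
\]
where $\triangle_X$ is the operator of a system of H\"ormander vector fields,
$\Omega$ is a bounded open set, $f$ is odd, superlinear and subcritical, and $g$
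is a lower order term without symmetry. Chen, Chen, Li and Liao found two
sufficient conditions for infinitely many solutions, one from eigenvalue bounds
and one from Morse indices, and neither implies the other. We prove multiplicity
under a single condition that follows from each of them. It gives a strictly
larger range of exponents whenever the eigenvalues grow like a higher power than
the generalized M\'etivier index predicts. The main step is a two-sided estimate
of the symmetric min-max values by optimal partition energies. When the primitive
of $f$ has comparable size at all points, we also remove the
Ambrosetti--Rabinowitz exponent from the Morse index condition. Both results
extend to sign-changing solutions.
\end{abstract}

\section{Introduction and main results}

Let $W\subset\R^n$, $n\ge2$, be a connected open set, and let
$X=(X_1,\dots,X_m)$ be smooth real vector fields on $W$ whose iterated
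commutators span $\R^n$ at every point (H\"ormander's condition \cite{Hor}). Put
$\triangle_X=-\sum_iX_i^*X_i$, and fix a nonempty bounded open set
$\Omega\subset\subset W$. No regularity of $\partial\Omega$ is required. For an
$n$-tuple $I$ of iterated commutators, let $a_I(x)$ be their determinant and
$d(I)$ the sum of their lengths, each $X_i$ having length one. The pointwise
homogeneous dimension and the generalized M\'etivier index are
\[
\nu(x)=\min\{d(I):a_I(x)\ne0\},\qquad \tn=\max_{x\in\overline\Omega}\nu(x);
\]
see \cite[Proposition 2.2]{CC} for the equivalence with the usual definition. We
assume $\tn\ge3$.

This paper concerns the problem
\begin{equation}\label{prob}
-\triangle_Xu=f(x,u)+g(x,u)\quad\mbox{in }\Omega,\qquad u\in H^1_{X,0}(\Omega),
\end{equation}
where $H^1_{X,0}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ for the norm
$\|u\|_{L^2}+\|Xu\|_{L^2}$. Here $f\in C(\overline\Omega\times\R)$, $g$ is a
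Carath\'eodory function, and $F,G$ are their primitives in $u$ vanishing at
$u=0$. The hypotheses are those of \cite{CCLL1}:
\begin{enumerate}
\item[(H.1)] $f(x,-u)=-f(x,u)$.
\item[(H.2)] $|f(x,u)|\le C(1+|u|^{p-1})$, where
$2<p<2^*_{\tn}:=\frac{2\tn}{\tn-2}$.
\item[(H.3)] $0<\mu F(x,u)\le f(x,u)u$ for $x\in\overline\Omega$ and
$|u|\ge R_0$, where $\mu>2$ and $R_0>0$.
\item[(H.4)] $|g(x,u)|\le\alpha(x)+\beta|u|^\sigma$, where $0\le\sigma<\mu-1$,
$\beta\ge0$ and $0\le\alpha\in L^{\frac{\mu}{\mu-1}}(\Omega)$.
\end{enumerate}
Our statements on sign-changing solutions use one more hypothesis:
\begin{enumerate}
\item[(S)] $\alpha$ is bounded, and $f(x,u)+g(x,u)=o(|u|)$ as $u\to0$, uniformly
in $x$.
\end{enumerate}

For the Laplacian, the persistence of infinitely many solutions under a non-odd
perturbation was proved for restricted $p$ by Bahri--Berestycki \cite{BB}, Struwe
\cite{Str} and Rabinowitz \cite{Rab}. Bahri--Lions \cite{BL} and Tanaka
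\cite{Tan} enlarged the range by Morse index estimates. For $f=|u|^{p-2}u$ and
$g=g(x)$ their range is $p<\frac{2n-2}{n-2}$. Ramos--Tavares--Zou \cite{RTZ}
obtained sign-changing solutions under the corresponding condition, and
Molle--Passaseo \cite{MP} treated all subcritical exponents in special domains.

In the degenerate setting, Luyen--Tri \cite{LT} studied Grushin type operators,
and Chen--Chen--Yuan \cite{CCY} studied general H\"ormander operators with
$g=g(x)$. The best results known to us are due to Chen--Chen--Li--Liao
\cite{CCLL1}. Let $\lambda_k$ be the Dirichlet eigenvalues of $-\triangle_X$, and
consider the bound
\[
\lambda_k\ge Ck^{\frac2\vartheta}(\ln k)^{-\kappa}\quad\mbox{for large }k,
\tag{L}
\]
with $n\le\vartheta\le\tn$ and $\kappa\ge0$. For smooth $\Omega$ they obtain an
unbounded sequence of solutions of \eqref{prob} if (L) holds and
\[
\frac{2p}{\vartheta(p-2)}-\frac{\tn}{\vartheta}>\frac{\mu}{\mu-\sigma-1},
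\tag{A1}
\]
and also if
\[
\frac{2p}{\tn(p-2)}>\frac{\mu}{\mu-\sigma-1}. \tag{A2}
\]
They show that neither condition contains the other. In \cite{CCLL2} the same
authors find sign-changing solutions on arbitrary bounded open sets, again under
(A1) or (A2). That paper assumes (S) for $f$ and $g$ separately, together with
$fu\ge0$ and $gu\ge0$.

Condition (A1) uses the true growth of the spectrum, but it comes from a linking
with linear subspaces, which loses a factor $k$ in the $k$-th min-max value.
Condition (A2) avoids this loss, but it treats every point as if it had dimension
$\tn$. Our aim is to avoid both losses. Set
\[
q=\frac{2p}{p-2},\qquad\mbox{so that}\quad \frac1p+\frac1q=\frac12
\quad\mbox{and}\quad q>\tn .
\]
We use the optimal partition energies
\begin{equation}\label{tau}
\tau_k=\inf\Big\{\max_{1\le i\le k}
\frac{\|X\varphi_i\|_{L^2}^q}{\|\varphi_i\|_{L^p}^q}\ :\
\varphi_i\in H^1_{X,0}(\Omega)\setminus\{0\},\ \
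\varphi_i\varphi_j=0\mbox{ a.e. for }i\ne j\Big\}
\end{equation}
and the explicit functions
\begin{equation}\label{rho}
\rho_t(x)=\max_{d(I)\le\tn}\Big(\frac{|a_I(x)|}{t}\Big)^{\frac1{q-d(I)}},
\qquad \mathcal V(t)=\int_\Omega\rho_t(x)^{-q}\,dx\qquad(t>0).
\end{equation}

\begin{theorem}\label{thm1}
Assume {\rm(H.1)--(H.4)} and
\[
\limsup_{k\to\infty}\ k^{-\frac{\sigma+1}{\mu-\sigma-1}}\,\tau_k=\infty. \tag{P}
\]
Then \eqref{prob} has a sequence of weak solutions that is unbounded in
$H^1_{X,0}(\Omega)$. If {\rm(S)} also holds, these solutions can be taken
sign-changing. Condition {\rm(P)} is satisfied if {\rm(L)} holds and
\[
\frac{2p}{\vartheta(p-2)}-\frac{\tn}{\vartheta}+1>\frac{\mu}{\mu-\sigma-1}.
\tag{P1}
\]
It is also satisfied if
\[
\liminf_{t\to\infty}\ t^{-\frac{\mu}{\sigma+1}}\,\mathcal V(t)=0. \tag{P2}
\]
\end{theorem}

\begin{remark}
The left side of (P1) exceeds that of (A1) by $1$, and that of (A2) by
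$(q-\tn)(\frac1\vartheta-\frac1{\tn})$. So whenever $\vartheta<\tn$, the range
given by (P1) is strictly larger than the union of the two earlier ranges.

Condition (P2) needs no spectral information. By \eqref{rho2} below,
$t^{-q/(q-\tn)}\rho_t(x)^{-q}$ is uniformly bounded for large $t$. Since (A2)
reads $\frac{q}{q-\tn}<\frac{\mu}{\sigma+1}$, it implies (P2). The same quantity
tends to $0$ wherever $\nu(x)<\tn$. Hence (P2) also covers equality in (A2) if
$\{x\in\Omega:\nu(x)=\tn\}$ has measure zero. In particular, Theorem \ref{thm1}
contains the main theorems of \cite{CCLL1} and \cite{CCLL2}.
\end{remark}

\begin{remark}
Let $f=|u|^{p-2}u$, $g=g(x)\in L^2(\Omega)$, $0\in\Omega$ and
$\triangle_X=\triangle_{x'}+|x'|^2\partial_{x_n}^2$ (see Section \ref{sec5}). For
$n=2$ the known range $p<4$ becomes $p<\frac{5+\sqrt{17}}2$. For $n\ge4$ the
known range $p<\frac{2n}{n-1}$ becomes $p<\frac{2n-2}{n-2}$. This is the whole
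Bahri--Lions range of the Laplacian in $\R^n$, although $\tn=n+1$.
\end{remark}

Our second result replaces $\mu$ by $p$ in (A2). It applies, for instance, to
$f=a(x)f_0(u)$ with $a$ continuous and positive on $\overline\Omega$.

\begin{theorem}\label{thm2}
Assume {\rm(H.1)--(H.4)}, and suppose that $F(x,u)\le CF(y,u)$ for all
$x,y\in\overline\Omega$ and $|u|\ge R_0$. If
\begin{equation}\label{free}
\frac{2p}{\tn(p-2)}>\frac{p}{p-\sigma-1},\qquad\mbox{that is,}\qquad
p<\frac{2(\tn-\sigma-1)}{\tn-2},
\end{equation}
then \eqref{prob} has an unbounded sequence of weak solutions. Under {\rm(S)}
they can be taken sign-changing.
\end{theorem}

\begin{remark}
One always has $\mu\le p$, and $\mu<p$ is forced when the growth of $F$
oscillates between two powers. In that case Theorem \ref{thm2} improves (A2) even
for the Laplacian. For $\sigma=0$ it gives $p<\frac{2\tn-2}{\tn-2}$ for every
$\mu>2$, whereas the bound from (A2) tends to $\frac{2\tn}{\tn-1}$ as $\mu\to2$.
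\end{remark}

Finally, the growth estimate behind Theorem \ref{thm1} is sharp. Fix a
$k$-dimensional subspace $H_k$ of $H^1_{X,0}(\Omega)$. Let $\Gamma_k$ be the set
of odd continuous maps $h:H_k\to H^1_{X,0}(\Omega)$ with $h(v)=v$ outside a
bounded set, and put
\[
I_p(u)=\frac12\int_\Omega|Xu|^2dx-\frac1p\int_\Omega|u|^pdx,\qquad
e_k=\inf_{h\in\Gamma_k}\ \sup_{v\in H_k}I_p(h(v)).
\]

\begin{theorem}\label{thm3}
Let $2<p<2^*_{\tn}$. There are $M\in\mathbb N$ and $c>0$ such that, for all large
$k$,
\[
e_k\le \frac1q\,k\tau_k,\qquad e_{Mk}\ge c\,k\tau_k,\qquad
\tau_k\ge c\,\lambda_k^{\frac{q-\tn}{2}} .
\]
\end{theorem}

\begin{remark}
By Theorem \ref{thm3}, (P) holds if and only if $k^{-\mu/(\mu-\sigma-1)}e_k$ is
unbounded. Thus (P) cannot be weakened by finding a better lower bound for $e_k$.
We do not claim that (P) is necessary for multiplicity, and we do not reach the
full subcritical range. For the Laplacian with $f=|u|^{p-2}u$, our results give
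the Bahri--Lions range and no more.
\end{remark}

The proofs use neither Morse indices nor a Cwikel--Lieb--Rozenblum inequality. We
cover $\Omega$ by subunit balls of radius $\rho_t(x)$, chosen so that a bump
function on any of them has mountain pass energy of order $t$. We expand
functions along these coverings, and use the Borsuk--Ulam theorem to make the
largest coefficients equal in size. The tools are adapted from approximation
theory. Adapted partitions go back to Birman--Solomyak \cite{BS}, and continuous
selection of large coefficients is used for nonlinear widths in
\cite{Ste,DHM,DKLT}. The radius $\rho_t$ is analogous to Shen's critical radius
\cite{Shen}. The extension of odd maps one dimension at a time is the idea of
\cite{BB,Str,Rab}, and the invariant neighbourhoods of the cones of one-signed
functions follow \cite{BLW,RTZ}.

Section \ref{sec2} collects the geometric and variational preliminaries. Theorem
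\ref{thm1} is proved in Section \ref{sec3}, and Theorems \ref{thm2} and
\ref{thm3} in Section \ref{sec4}. Section \ref{sec5} evaluates (P) for Grushin
operators.

\medskip\noindent\textbf{Notations.} We write $H=H^1_{X,0}(\Omega)$,
$\|u\|=\|Xu\|_{L^2}$, $\|u\|_s=\|u\|_{L^s(\Omega)}$ and
$u^\pm=\max\{\pm u,0\}$. Elements of $H$ are extended by zero to $W$. Positive
constants $c,C$ may change from line to line. They never depend on $u$ or on the
parameters $k,t,A,b$ below. We write $y\approx z$ for $cy\le z\le Cy$, and we set
$\chi(\xi)=\min\{1,(\xi-1)^+\}$.

\section{Preliminaries}\label{sec2}

\subsection{Known facts on H\"ormander vector fields}

Let $d_X$ be the subunit (Carnot--Carath\'eodory) distance. For an open
$d_X$-ball $B=B(x,r)$ we write $NB=B(x,Nr)$, and $u_B$ is the mean of $u$ over
$B$. Put
\[
V(x,r)=\max_{d(I)\le\tn}|a_I(x)|\,r^{d(I)}.
\]
The continuous function $V(\cdot,1)$ is positive on $\overline\Omega$. Hence, for
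$x\in\overline\Omega$, $0<r\le1$ and $N\ge1$,
\begin{equation}\label{V}
cr^{\tn}\le V(x,r)\le Cr^n,\qquad V(x,Nr)\le N^{\tn}V(x,r).
\end{equation}

\begin{proposition}[Nagel--Stein--Wainger \cite{NSW}, Jerison \cite{Jer}]
There is $r_0\in(0,1]$ such that the balls $B=B(x,r)$ with $x\in\overline\Omega$
and $r\le r_0$ lie in a fixed compact subset of $W$ and satisfy
\begin{gather}
|B|\approx V(x,r),\label{vol}\\
\int_B|u-u_B|^2dx\le Cr^2\int_{2B}|Xu|^2dx\qquad\forall u\in H.\label{poin}
\end{gather}
\end{proposition}

In \cite{NSW} the volume is compared with a finite sum
$\sum_I|a_I(x)|r^{d(I)}$. The terms with $d(I)>\tn$ are $O(r^{\tn})$, so by
\eqref{V} they can be dropped. Inequality \eqref{poin} passes from smooth
functions to $H$ by density.

\begin{proposition}[{\cite[Theorems 1.1 and 1.6]{CCL}}]\label{sob}
For $1\le s<2^*_{\tn}$ one has $\|u\|_s\le C\|u\|$ on $H$, and the embedding
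$H\hookrightarrow L^s(\Omega)$ is compact.
\end{proposition}

We also use the following standard rules (see \cite{GN1,GN2} and
\cite[Section 2]{CCL}). If $u\in H$, then $u^\pm\in H$,
$Xu^+=\mathbf 1_{\{u>0\}}Xu$, and $Xu=0$ a.e. on $\{u=0\}$. By dominated
convergence, $u\mapsto u^\pm$ is then continuous on $H$. For $B=B(x,r)$ as above,
the cut-off function $\zeta_B=1-\chi(d_X(x,\cdot)/r)$ equals $1$ on $B$, vanishes
outside $2B$, and satisfies $|X\zeta_B|\le C/r$ a.e. Moreover $\zeta_Bu\in H$ for
all $u\in H$, and the product rule holds.

\subsection{Variational setting}

The weak solutions of \eqref{prob} are the critical points of
\[
E(u)=J(u)-\int_\Omega G(x,u)dx,\qquad\mbox{where}\quad
J(u)=\frac12\|u\|^2-\int_\Omega F(x,u)dx.
\]
We may assume $R_0\ge1$. For $A\ge R_0$ let
$F_*(A)=\min_{x\in\overline\Omega}F(x,A)$. By (H.1) and (H.3), $F$ is even in $u$
and $|u|^{-\mu}F(x,u)$ is nondecreasing in $|u|\ge R_0$. With
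$c_0=R_0^{-\mu}F_*(R_0)>0$ we get
\begin{equation}\label{AR}
F_*(A)\ge c_0A^\mu,\qquad F(x,u)\ge F_*(A)\,(|u|/A)^\mu
\quad\mbox{for }|u|\ge A\ge R_0.
\end{equation}
In particular $F(x,u)\ge c_0|u|^\mu-C$ and $\mu\le p$. By (H.4),
\begin{equation}\label{G}
\int_\Omega\big(|G(x,u)|+|g(x,u)u|\big)dx\le C\big(1+\|u\|_\mu^{\sigma+1}\big).
\end{equation}
Since $\sigma+1<\mu$, it follows that $E\to-\infty$ at infinity on each
finite-dimensional subspace, that $E$ is bounded on bounded sets, and that
\begin{equation}\label{Elow}
E(u)\ge\frac12\|u\|^2-2\int_\Omega F(x,u)dx-C .
\end{equation}

\begin{lemma}\label{PS}
$E$ is of class $C^1$ and satisfies the Palais--Smale condition.
\end{lemma}

\begin{proof}
The maps $u\mapsto f(\cdot,u)$ from $L^p$ to $L^{p/(p-1)}$ and
$u\mapsto g(\cdot,u)$ from $L^\mu$ to $L^{\mu/(\mu-1)}$ are continuous. By
Proposition \ref{sob}, $E$ is $C^1$ and $DE$ is a compact perturbation of the
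Riesz isomorphism. So it suffices to bound Palais--Smale sequences. For
$2<\mu_1<\mu$, (H.3) and \eqref{G} give
\[
E(u)-\frac{\langle DE(u),u\rangle}{\mu_1}\ge
\Big(\frac12-\frac1{\mu_1}\Big)\|u\|^2+
\Big(\frac\mu{\mu_1}-1\Big)c_0\|u\|_\mu^\mu-C\big(1+\|u\|_\mu^{\sigma+1}\big)
\ge c\|u\|^2-C,
\]
which yields the bound.
\end{proof}

To treat general and sign-changing solutions together, we define a closed
symmetric set $D\subset H$. For $\Lambda\ge0$ let
$(u,v)_*=\int_\Omega(Xu\cdot Xv+\Lambda uv)dx$, with norm $\|\cdot\|_*$. Put
$\psi=f+g$. The gradient of $E$ for this product is $\nabla E(u)=u-K(u)$, where
\[
(K(u),v)_*=\int_\Omega(\psi(x,u)+\Lambda u)v\,dx.
\]
\emph{If {\rm(S)} is not assumed, we take $\Lambda=0$ and $D=\emptyset$.}

If (S) holds, then $|\psi(x,u)|\le\frac{\lambda_1}2|u|+C|u|^{p-1}$, and
$\psi(x,u)u>0$ for large $|u|$, uniformly in $x$. We can therefore fix $\Lambda$
with $\psi(x,u)u+\Lambda u^2\ge0$. Let $\delta_\pm(u)$ be the
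$\|\cdot\|_*$-distance from $u$ to the cone $\{v\in H:\pm v\ge0\}$. The functions
$\delta_\pm$ are convex and Lipschitz. Since $u^\mp\le|u-v|$ when $\pm v\ge0$,
\begin{equation}\label{cone}
\|u^\mp\|_2\le(\lambda_1+\Lambda)^{-\frac12}\delta_\pm(u),\qquad
\|u^\mp\|_s\le C_s\,\delta_\pm(u)\quad(1\le s<2^*_{\tn}).
\end{equation}
For $w=K(u)$ we have
\[
\|w^-\|_*^2=-(w,w^-)_*\le\int_\Omega
\Big(\big(\Lambda+\tfrac{\lambda_1}2\big)u^-+C(u^-)^{p-1}\Big)w^-dx ,
\]
and $\delta_+(w)\le\|w^-\|_*$. Using \eqref{cone}, and arguing in the same way
for the other sign, we obtain
\[
\delta_\pm(K(u))\le\frac{\Lambda+\lambda_1/2}{\Lambda+\lambda_1}\,
\delta_\pm(u)+C\delta_\pm(u)^{p-1}.
\]
So there are $\theta\in(0,1)$ and $\varepsilon_0>0$ such that
\begin{equation}\label{inv}
\delta_\pm(u)\le\varepsilon_0\quad\Longrightarrow\quad
\delta_\pm(K(u))\le\theta\varepsilon_0\ \mbox{ and }\ \|u^\mp\|_p\le1 .
\end{equation}
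\emph{Under {\rm(S)} we take
$D=\{\delta_+\le\varepsilon_0\}\cup\{\delta_-\le\varepsilon_0\}$.} Its interior
contains all one-signed functions.

In both cases, the conclusions of Theorems \ref{thm1} and \ref{thm2} follow once
we refute the following statement:
\begin{enumerate}
\item[(N)] There is $a_0>0$ such that every critical point of $E$ with
$E(u)\ge a_0$ lies in the interior of $D$.
\end{enumerate}
Put $Z_a=\{u\in H:E(u)\le a\}\cup D$.

\begin{lemma}\label{retr}
If {\rm(N)} holds and $a\ge a_0$, there is a continuous map
$\mathcal R_a:H\to Z_a$ that is the identity on $Z_a$.
\end{lemma}

\begin{proof}
Let $U=\{\nabla E\ne0\}$. A partition of unity gives a locally Lipschitz map
$\widetilde K:U\to H$ with
$\|\widetilde K(u)-K(u)\|_*\le\frac12\|\nabla E(u)\|_*$. If $D\neq\emptyset$, we
also require $\|\widetilde K(u)-K(u)\|_*\le\frac12(1-\theta)\varepsilon_0$. Along
the local flow $\eta(s,u)$ of $\eta'=\widetilde K(\eta)-\eta$ in $U$,
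\begin{equation}\label{flow}
\frac{d}{ds}E(\eta)\le-\frac12\|\nabla E(\eta)\|_*^2
\le-\frac13\|\nabla E(\eta)\|_*\,\|\eta'\|_* .
\end{equation}
If $u\in U$ and $\delta_\pm(u)\le\varepsilon_0$, then
$\eta(s,u)=(1-s)u+s\widetilde K(u)+o(s)$. Convexity and \eqref{inv} give
\[
\delta_\pm(\eta(s,u))\le(1-s)\varepsilon_0+
s\,\tfrac{1+\theta}2\,\varepsilon_0+o(s)<\varepsilon_0
\]
for small $s>0$. With \eqref{flow}, this shows that a trajectory starting in
$Z_a\cap U$ lies in the interior of $Z_a$ for small $s>0$.

Let $Y$ be the closure of $H\setminus Z_a$. By (N), $Y\subset U$. By Lemma
\ref{PS}, $\|\nabla E\|_*$ has a positive lower bound on $Y\cap\{E\le a'\}$ for
each $a'$. By \eqref{flow}, the trajectory of $u\in Y$ has bounded duration and
bounded length as long as it stays in $Y$. It cannot cease to exist while in $Y$,
since it would converge to a point of $Y\subset U$. So it reaches $Z_a$ at a
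first time $s(u)<\infty$. It is outside the closed set $Z_a$ before that time,
and in the interior of $Z_a$ just after. Hence $s(\cdot)$ is continuous on $Y$,
and it vanishes on $Y\cap Z_a$. Set $\mathcal R_a(u)=\eta(s(u),u)$ on $Y$ and
$\mathcal R_a(u)=u$ on $Z_a$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Subsections \ref{s31} and \ref{s32} do not involve $f$ or $g$. They are valid for
every exponent $p\in(2,2^*_{\tn})$.

\subsection{Adapted coverings and lower bounds for $\tau_k$}\label{s31}

Since $q>\tn$, the function $r\mapsto r^{-q}V(x,r)$ is strictly decreasing for
$x\in\overline\Omega$, and $\rho_t(x)$ is the unique $r>0$ with $V(x,r)=tr^q$. By
\eqref{rho} and \eqref{V}, for large $t$ we have on $\overline\Omega$
\begin{equation}\label{rho2}
ct^{-\frac1{q-\tn}}\le\rho_t\le Ct^{-\frac1{q-n}},\qquad
2^{-\frac1{q-\tn}}\rho_t\le\rho_{2t}\le\rho_t .
\end{equation}

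\begin{lemma}\label{cover}
There are $L\ge2$, $M_0\in\mathbb N$ and $t_0>0$ with the following property. For
each $t\ge t_0$, the set $\overline\Omega$ is covered by a finite family
$\mathcal B_t$ of balls $B=B(x_B,r_B)$, with $x_B\in\overline\Omega$ and
$r_B=\rho_t(x_B)\le r_0/(2L)$, such that for every $B\in\mathcal B_t$:
\begin{enumerate}
\item[\rm(a)] $|B|\approx t\,r_B^q$, and $\rho_t\approx r_B$ on
$B\cap\overline\Omega$;
\item[\rm(b)] if $B'\in\mathcal B_{2t}$ meets $B$, then $B'\subset LB$ and
$|B'|\approx|B|$;
\item[\rm(c)] at most $M_0$ balls $B'\in\mathcal B_t\cup\mathcal B_{2t}$ satisfy
$2LB\cap2LB'\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $N\ge1$. We claim that, for large $t$ and $x,y\in\overline\Omega$,
\begin{equation}\label{slow}
d_X(x,y)\le N\max\{\rho_t(x),\rho_t(y)\}\quad\Longrightarrow\quad
\rho_t(x)\approx\rho_t(y),
\end{equation}
with constants depending on $N$. Suppose $r=\rho_t(x)\ge r'=\rho_t(y)$. Then
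$B(x,r)\subset B(y,(N+1)r)$, so \eqref{vol} and \eqref{V} give
\[
tr^q=V(x,r)\le CV(y,(N+1)r)\le C(N+1)^{\tn}(r/r')^{\tn}\,t\,(r')^q .
\]
Thus $(r/r')^{q-\tn}\le C(N+1)^{\tn}$, which proves \eqref{slow}.

Apply the $5r$-covering lemma to the balls $B(x,\rho_t(x)/5)$,
$x\in\overline\Omega$. This gives a covering $\mathcal B_t$ for which the balls
$\frac15B$ are disjoint. Their volumes are bounded below, so $\mathcal B_t$ is
finite. Property (a) follows from \eqref{vol} and \eqref{slow}. In (b), we have
$r_{B'}\approx r_B$ by \eqref{rho2} and \eqref{slow} with $N=2$. This fixes $L$,
and (a) gives $|B'|\approx|B|$. In (c), we use \eqref{slow} with $N=4L$. The
balls $B'$ in question have $r_{B'}\approx r_B$ and $|\frac15B'|\approx|B|$, and
they lie in a fixed multiple of $B$. The balls $\frac15B'$ are disjoint within
each of the two families, so comparing volumes bounds their number.
\end{proof}

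\begin{lemma}\label{expand}
For $t\ge t_0$ there are linear maps $T_t$ from $H$ to finite sequences such that
\begin{gather}
\|T_tu\|_{\ell^2}\le Ct^{-\frac1q}\|u\|,\label{T1}\\
\|u\|_p\le\Big(\sum_{B\in\mathcal B_t}|B|\,|u_B|^p\Big)^{\frac1p}
+\sum_{j=0}^\infty\|T_{2^jt}u\|_{\ell^p}.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
For each $t$, split $\Omega$ into disjoint measurable sets $\Omega_B\subset B$,
$B\in\mathcal B_t$, and let $\Pi_tu=\sum_Bu_B\mathbf 1_{\Omega_B}$. Define
\[
T_tu=\Big(|\Omega_B\cap\Omega_{B'}|^{\frac1p}\,(u_{B'}-u_B)\Big)_
{B\in\mathcal B_t,\ B'\in\mathcal B_{2t},\ B\cap B'\neq\emptyset}.
\]
Then $\|T_tu\|_{\ell^p}=\|\Pi_{2t}u-\Pi_tu\|_p$. For each such pair, compare both
means with $u_{LB}$. Lemma \ref{cover}(a),(b) and \eqref{poin} give
\[
|B|^{\frac2p}|u_{B'}-u_B|^2\le C|B|^{-\frac2q}\int_{LB}|u-u_{LB}|^2dx
\le Ct^{-\frac2q}\int_{2LB}|Xu|^2dx .
\]
Summing with Lemma \ref{cover}(c) proves \eqref{T1}. By \eqref{poin} and bounded
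overlap, $\|u-\Pi_tu\|_2\le C(\max\rho_t)\|u\|\to0$ as $t\to\infty$. Hence
$u=\Pi_tu+\sum_{j\ge0}(\Pi_{2^{j+1}t}u-\Pi_{2^jt}u)$ in $L^2(\Omega)$. The
triangle inequality and Fatou's lemma give \eqref{T2}.
\end{proof}

\begin{proposition}\label{taulow}
There is $c_1>0$ such that, if $t\ge t_0$ and $\tau_k<c_1t$, then
\[
\lambda_k\le Ct^{\frac2{q-\tn}}\qquad\mbox{and}\qquad c_1kt\le\mathcal V(t).
\]
In particular $\tau_k\to\infty$, and $\tau_k\ge c\lambda_k^{(q-\tn)/2}$ for large
$k$.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality and Lemma \ref{cover}(a),
\begin{equation}\label{mean}
|B|^{\frac2p}u_B^2\le|B|^{-\frac2q}\int_Bu^2dx\le
Ct^{-\frac2q}r_B^{-2}\int_Bu^2dx\qquad(B\in\mathcal B_t).
\end{equation}
Insert \eqref{mean} and \eqref{T1} into \eqref{T2}, and use
$\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^2}$ and Lemma \ref{cover}(a),(c). We obtain
\[
\|u\|_p\le C_1t^{-\frac1q}\big(\|u\|+\|u/\rho_t\|_2\big)\qquad\forall u\in H.
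\]
Let $c_1=(2C_1)^{-q}$. If $\tau_k<c_1t$, there are $\varphi_1,\dots,\varphi_k$ as
in \eqref{tau} with $\|\varphi_i\|\le(c_1t)^{1/q}\|\varphi_i\|_p$. Absorbing the
first term on the right, we get
\begin{equation}\label{absorb}
\|\varphi_i\|\le(c_1t)^{\frac1q}\|\varphi_i\|_p\le\|\varphi_i/\rho_t\|_2 .
\end{equation}
The $\varphi_i$ are orthogonal both in $H$ and in $L^2(\Omega)$. So
\eqref{absorb}, \eqref{rho2} and the min-max principle give
$\lambda_k\le\max\rho_t^{-2}\le Ct^{2/(q-\tn)}$. H\"older's inequality in
\eqref{absorb} gives $\int_{\{\varphi_i\ne0\}}\rho_t^{-q}dx\ge c_1t$, and summing
over $i$ yields $\mathcal V(t)\ge c_1kt$. For fixed $t$ this bounds $k$, so
$\tau_k\to\infty$. The last assertion follows by taking $t=2\tau_k/c_1$.
\end{proof}

\subsection{A nonlinear intersection theorem}\label{s32}

The next lemma is a form of the known upper bound for nonlinear widths of
$\ell^2$ in $\ell^p$ (cf. \cite{Ste,DKLT}). We include a direct proof.

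\begin{lemma}\label{seq}
For each $k\ge1$ there is an odd continuous map $\Psi:\ell^2\to\R^k$ such that
$\Psi(y)=0$ implies $\|y\|_{\ell^p}\le k^{-1/q}\|y\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Let $y_1^*\ge y_2^*\ge\cdots$ be the nonincreasing rearrangement of $(|y_i|)$.
Each $y_j^*$ is an even continuous function of $y$. If $y_j^*=y_{j+1}^*$, put
$\Psi_j(y)=0$. Otherwise let $i(j,y)$ be the least index $i$ with
$|y_i|\ge y_j^*$, and put
\[
\Psi_j(y)=(y_j^*-y_{j+1}^*)\operatorname{sgn}y_{i(j,y)} .
\]
On the open set $\{y_j^*>y_{j+1}^*\}$, the set of indices of the $j$ largest
$|y_i|$ is locally constant, and so are the signs of those coordinates. Also
$|\Psi_j|=y_j^*-y_{j+1}^*$ everywhere. Hence $\Psi_j$ is continuous, and it is
clearly odd. If $\Psi_1(y)=\dots=\Psi_k(y)=0$, then $y_1^*=\dots=y_{k+1}^*$, so
$\|y\|_{\ell^\infty}\le k^{-1/2}\|y\|_{\ell^2}$. Now use
$\|y\|_{\ell^p}\le\|y\|_{\ell^\infty}^{2/q}\|y\|_{\ell^2}^{2/p}$.
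\end{proof}

\begin{proposition}\label{inter}
There are $M\in\mathbb N$ and $c>0$ such that the following holds for all large
$k$. For every $h\in\Gamma_{Mk}$ and $R>0$, the image of $h$ contains a function
$u$ with
\begin{equation}\label{key}
\|u\|_p=R,\qquad\|u^+\|_p=\|u^-\|_p,\qquad
\|u\|^2\ge c\,(k\tau_k)^{\frac2q}R^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the balls on which the mean is not controlled.} Let $t\ge t_0$.
Call $B\in\mathcal B_t$ \emph{free} if some $w\in H$ satisfies
\[
\int_Bw^2dx>r_B^2\int_{4B}|Xw|^2dx .
\]
For such $w$, \eqref{poin} on $2B$ gives
$\|w-w_{2B}\|_{L^2(2B)}\le C\|w\|_{L^2(B)}$. Hence
$|B|^{1/2}|w_{2B}|\le C\|w\|_{L^2(B)}$, and therefore
$\|w\|_{L^2(2B)}\le C\|w\|_{L^2(B)}$. The function
$\varphi_B=\zeta_Bw\in H\setminus\{0\}$ vanishes outside $2B$. By H\"older's
inequality and Lemma \ref{cover}(a),
\[
\|\varphi_B\|\le Cr_B^{-1}\|w\|_{L^2(B)}\le
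Cr_B^{-1}|B|^{\frac1q}\|\varphi_B\|_p\le(C_2t)^{\frac1q}\|\varphi_B\|_p .
\]
Now fix $t=\tau_k/(2C_2)$, which exceeds $t_0$ for large $k$. If there were
$M_0k$ free balls, Lemma \ref{cover}(c) would let us select $k$ of them with
disjoint doubles. This would give $\tau_k\le C_2t=\tau_k/2$, which is impossible.
So there are fewer than $M_0k$ free balls.

\emph{Step 2: the coefficient map.} Let $Tu$ be the sequence that lists, in a
fixed order, the numbers $|B|^{1/p}u_B$ for the non-free $B\in\mathcal B_t$,
followed by the entries of $2^{j/(2q)}T_{2^jt}u$ for $j=0,1,2,\dots$. For a
non-free ball, \eqref{mean} gives
$|B|^{2/p}u_B^2\le Ct^{-2/q}\int_{4B}|Xu|^2dx$. By bounded overlap and
\eqref{T1},
\begin{equation}\label{T3}
\|Tu\|_{\ell^2}^2\le Ct^{-\frac2q}\Big(1+\sum_{j\ge0}2^{-\frac jq}\Big)\|u\|^2
\le C\tau_k^{-\frac2q}\|u\|^2 .
\end{equation}
So $T:H\to\ell^2$ is linear and bounded. If $u_B=0$ for all free $B$, then
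\eqref{T2} gives
\begin{equation}\label{T4}
\|u\|_p\le\Big(1+\sum_{j\ge0}2^{-\frac j{2q}}\Big)\|Tu\|_{\ell^p}.
\end{equation}

\emph{Step 3: the Borsuk--Ulam theorem.} Let $M=M_0+2$. With $\Psi$ from Lemma
\ref{seq}, the map
\[
\Theta(u)=\big((u_B)_{B\ \rm free},\ \Psi(Tu),\ \|u^+\|_p-\|u^-\|_p\big)
\]
is odd and continuous on $H$, and for $k\ge2$ it has fewer than $Mk$ components.
The set $O=\{v\in H_{Mk}:\|h(v)\|_p<R\}$ is a bounded symmetric open
neighbourhood of $0$. By the Borsuk--Ulam theorem, $\Theta(h(v))=0$ for some
$v\in\partial O$. Then $u=h(v)$ satisfies the two equalities in \eqref{key}. By
\eqref{T4}, Lemma \ref{seq} and \eqref{T3},
\[
R=\|u\|_p\le C\|Tu\|_{\ell^p}\le Ck^{-\frac1q}\|Tu\|_{\ell^2}
\le C(k\tau_k)^{-\frac1q}\|u\|.\qedhere
\]
\end{proof}

\subsection{The perturbation argument}

Proposition \ref{inter} holds for any choice of the spaces $H_k$. We now take
them nested, $\{0\}=H_0\subset H_1\subset\cdots$, and consisting of functions
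with $\int_\Omega v\,dx=0$. Call a pair $(A,b)$ \emph{admissible} if $A\ge R_0$
and
\[
c_0A^\mu\le b\le F_*(A).
\]
The following dilation takes the place of Rabinowitz's truncated functional.

\begin{lemma}\label{dil}
There is $C_3>0$ such that, for every admissible $(A,b)$ with $A$ large, there is
an odd continuous map $\Phi:H\to H$ with the following properties:
\begin{enumerate}
\item[\rm(a)] for each $k$, $\Phi(v)=2v$ for all $v\in H_k$ outside a bounded
set;
\item[\rm(b)] $\Phi\big(Z_a\cup(-Z_a)\big)\subset Z_{a+C_3A^{\sigma+1}}$ for
$0\le a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F(u)=\int_\Omega|F(x,u)|dx$ and $N_0=6/(\mu-2)$. Define
\[
s=1+\chi\Big(\frac{\mathcal F(u)}{N_0b}\Big),\qquad
s_\pm=1+(s-1)\chi(\|u^\pm\|_p),\qquad\Phi(u)=s_+u^+-s_-u^- .
\]
Then $1\le s_\pm\le s\le2$, and $\Phi$ is odd and continuous. On $H_k$ we have
$\|v^\pm\|_1=\frac12\|v\|_1$. So $\|v^\pm\|_p$ and $\mathcal F(v)$ tend to
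infinity with $\|v\|$, which proves (a).

Suppose $D\ne\emptyset$ and $\delta_+(u)\le\varepsilon_0$. By \eqref{inv},
$s_-=1$. Thus $\Phi(u)-u\ge0$, and $\delta_+(\Phi(u))\le\delta_+(u)$. By oddness,
$\Phi(D)\subset D$. It remains to prove (b) for $u$ with
$\min\{E(u),E(-u)\}\le a$.

If $s_\pm\ne s$, then $\|u^\pm\|_p<2$, so $\mathcal F(\xi u^\pm)\le C$ for
$\xi\in[1,2]$. In all cases, therefore, $J(s_\pm u^\pm)\le J(su^\pm)+C$. Adding
the two inequalities gives $J(\Phi(u))\le J(su)+C$. By (H.3) we have
$F(x,su)\ge s^\mu F(x,u)-C$ and $\int_\Omega F(x,u)dx\ge\mathcal F(u)-C$. Since
$s^\mu-s^2\ge(\mu-2)(s-1)$, we obtain
\begin{equation}\label{J}
J(\Phi(u))\le s^2J(u)-(\mu-2)(s-1)\mathcal F(u)+C .
\end{equation}
By \eqref{AR} and $b\le F_*(A)$, we have
$\|u\|_\mu^\mu\le A^\mu(|\Omega|+\mathcal F(u)/b)$. So \eqref{G} gives
\[
\int_\Omega|G(x,w)|dx\le CA^{\sigma+1}\Big(1+\frac{\mathcal F(u)}b\Big)
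\qquad\mbox{whenever }|w|\le2|u| .
\]
We apply this to $w=\pm u$ and $w=\Phi(u)$. With \eqref{J} and
$s^2a\le a+3(s-1)b$, it yields
\[
E(\Phi(u))\le a+(s-1)\big(3b-(\mu-2)\mathcal F(u)\big)
+C_4A^{\sigma+1}\Big(1+\frac{\mathcal F(u)}b\Big).
\]
If $s>1$, then $\mathcal F(u)>N_0b$. So the middle term is always at most
$-\frac{\mu-2}2(s-1)\mathcal F(u)\le0$. If $\mathcal F(u)\le2N_0b$, we conclude
that $E(\Phi(u))\le a+C_4(1+2N_0)A^{\sigma+1}$. If $\mathcal F(u)>2N_0b$, then
$s=2$. For large $A$ we have $C_4A^{\sigma+1}/b\le\frac{\mu-2}2$, because
$b\ge c_0A^\mu$. Hence $E(\Phi(u))\le a+C_4A^{\sigma+1}$ in this case. Take
$C_3=C_4(1+2N_0)$.
\end{proof}

\begin{proposition}\label{iter}
Assume {\rm(N)}. Let $(A,b)$ be admissible with $A$ large, and let $l\ge0$ be an
integer with $2C_3A^{\sigma+1}l\le b$. Then some $h\in\Gamma_l$ takes all its
values in $Z_b$.
\end{proposition}

\begin{proof}
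Put $a_j=a_0+jC_3A^{\sigma+1}$. For large $A$ we have $b\ge2a_0$, so $a_j\le b$
for $j\le l$. We construct $h_j\in\Gamma_j$ with values in $Z_{a_j}$ by
induction, starting from $h_0(0)=0$.

Given $h_j$ with $j<l$, fix $w\in H_{j+1}\setminus H_j$ and set
\[
\bar h(v+\xi w)=\mathcal R_{a_j}\big(v+\xi w+(1-\xi)^+(h_j(v)-v)\big),
\qquad v\in H_j,\ \xi\ge0 .
\]
This map equals the odd map $h_j$ on $H_j$. It is the identity outside a bounded
set, because $E\to-\infty$ at infinity in $H_{j+1}$. So it extends to an odd
continuous map $\bar h:H_{j+1}\to Z_{a_j}\cup(-Z_{a_j})$ that is the identity
outside a bounded set. By Lemma \ref{dil}, the map
$h_{j+1}(z)=\Phi(\bar h(z/2))$ belongs to $\Gamma_{j+1}$ and takes values in
$Z_{a_{j+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that (N) holds. For large $k$ define $A$ by
$c_0A^{\mu-\sigma-1}=2C_3Mk$, and let $b=c_0A^\mu$. Proposition \ref{iter} gives
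$h\in\Gamma_{Mk}$ with values in $Z_b$. Apply Proposition \ref{inter} with
$R=\varepsilon(k\tau_k)^{1/p}$, where $\varepsilon>0$ is small and independent of
$k$. For large $k$ the resulting function satisfies $\|u^\pm\|_p=2^{-1/p}R>1$. By
\eqref{inv}, $u\notin D$, so $E(u)\le b$. From \eqref{Elow}, (H.2), \eqref{key}
and $\frac2p+\frac2q=1$ we get
\[
Ck^{\frac{\mu}{\mu-\sigma-1}}\ge b\ge E(u)\ge\frac12\|u\|^2-CR^p-C
\ge(c\varepsilon^2-C\varepsilon^p)\,k\tau_k-C .
\]
As $p>2$, the bracket is positive for small $\varepsilon$. Thus
\begin{equation}\label{notP}
\tau_k\le Ck^{\frac{\sigma+1}{\mu-\sigma-1}}\qquad\mbox{for all large }k,
\end{equation}
which is the negation of (P). So (P) refutes (N), and the assertions on solutions
follow.

It remains to show that each of (P1) and (P2) excludes \eqref{notP}. Under (L),
Proposition \ref{taulow} gives
\[
\tau_k\ge ck^{\frac{q-\tn}{\vartheta}}(\ln k)^{-\frac{\kappa(q-\tn)}2},
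\]
and (P1) says exactly that
$\frac{q-\tn}\vartheta>\frac{\sigma+1}{\mu-\sigma-1}$. Next, if \eqref{notP}
holds, then for every large $t$ there is an integer
$k\ge ct^{(\mu-\sigma-1)/(\sigma+1)}$ with $\tau_k<c_1t$. Proposition
\ref{taulow} then gives $\mathcal V(t)\ge ct^{\mu/(\sigma+1)}$, contrary to (P2).
\end{proof}

\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $p<p_1<2^*_{\tn}$ put $\omega=\frac{2(p_1-p)}{p_1-2}$, so that
$p-p_1+\frac{\omega p_1}2=\omega$. As $p_1\to2^*_{\tn}$, the number $\omega$
tends to $\tn-\frac{p(\tn-2)}2$, which exceeds $\sigma+1$ by \eqref{free}. Fix
$p_1$ with $\omega>\sigma+1$. For $A\ge R_0$ we have
\begin{equation}\label{split}
F(x,u)\le CF_*(A)+CA^{p-p_1}|u|^{p_1}.
\end{equation}
For $|u|\le A$ this follows from the monotonicity of $F$ in $|u|\ge R_0$ and the
comparability assumption. For $|u|>A$ it follows from (H.2).

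Suppose that (N) holds. Let $M$ be the integer of Proposition \ref{inter} for the
exponent $p_1$. For large $A$ set
\[
b=F_*(A),\qquad k=\Big\lfloor\frac{b}{2C_3MA^{\sigma+1}}\Big\rfloor,\qquad
R=\varepsilon k^{\frac1{p_1}}A^{\frac\omega2},
\]
with $\varepsilon>0$ small and fixed. By \eqref{AR}, $k$ and $R$ tend to infinity
with $A$, and $b\le CkA^{\sigma+1}$. Proposition \ref{iter} gives
$h\in\Gamma_{Mk}$ with values in $Z_b$. We apply Proposition \ref{inter} with the
exponent $p_1$, whose partition energies exceed $1$ for large $k$. It gives
$u\in Z_b$ with
\[
\|u\|_{p_1}=R,\qquad\|u^\pm\|_{p_1}=2^{-\frac1{p_1}}R,\qquad
\|u\|^2\ge ck^{1-\frac2{p_1}}R^2=c\varepsilon^2kA^\omega .
\]
By \eqref{cone}, $u\notin D$ for large $A$. Hence \eqref{Elow} and \eqref{split}
give
\[
b\ge E(u)\ge(c\varepsilon^2-C\varepsilon^{p_1})\,kA^\omega-Cb .
\]
Thus $kA^\omega\le Cb\le CkA^{\sigma+1}$ for all large $A$. This contradicts
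$\omega>\sigma+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The third inequality is contained in Proposition \ref{taulow}. For the second,
apply Proposition \ref{inter} with $R=\varepsilon(k\tau_k)^{1/p}$ and
$\varepsilon$ small. The image of every $h\in\Gamma_{Mk}$ then contains a
function $u$ with $I_p(u)\ge(c\varepsilon^2-\varepsilon^p/p)\,k\tau_k$.

For the first inequality, let $\varphi_1,\dots,\varphi_k$ be as in \eqref{tau},
and let $Y$ be their span. Then
\begin{equation}\label{span}
\sup_YI_p=\sum_{i=1}^k\max_{s\in\R}I_p(s\varphi_i)
=\frac1q\sum_{i=1}^k\frac{\|\varphi_i\|^q}{\|\varphi_i\|_p^q}.
\end{equation}
Choose a $k$-dimensional space $Y'\subset H$ with $Y'\cap(Y+H_k)=\{0\}$, and
isomorphisms $S:H_k\to Y$ and $S':H_k\to Y'$. Let $(S_\xi)_{0\le\xi\le1}$ be the
polygonal path from $S$ through $S'$ to the inclusion $H_k\subset H$. Every
$S_\xi$ is injective. By compactness there is $R>0$ with $I_p(S_\xi v)\le0$ for
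all $\xi$ and all $\|v\|\ge R$. The map $h(v)=S_{\chi(\|v\|/R)}\,v$ belongs to
$\Gamma_k$, and $I_p\circ h$ is bounded above by \eqref{span}. Taking the infimum
over the $\varphi_i$ gives $e_k\le k\tau_k/q$.
\end{proof}

\section{An example}\label{sec5}

We determine exactly when (P) holds for a family that includes the example in
\cite[Section 5]{CCLL1}.

\begin{example}
Write $x=(x',x_n)\in\R^{n-1}\times\R$, let $0\in\Omega$, and take
\[
X=(\partial_{x_1},\dots,\partial_{x_{n-1}},
x_1\partial_{x_n},\dots,x_{n-1}\partial_{x_n}),\qquad
\triangle_X=\triangle_{x'}+|x'|^2\partial_{x_n}^2 .
\]
Here $\tn=n+1$ and $V(x,r)\approx\max\{|x'|r^n,r^{n+1}\}$ on $\overline\Omega$.
We claim that
\begin{equation}\label{gamma}
\mbox{(P) holds}\quad\Longleftrightarrow\quad
\gamma:=\min\Big\{\frac{q-n-1}2,\ \frac{q-n}n\Big\}>
\frac{\sigma+1}{\mu-\sigma-1}.
\end{equation}

With $r=t^{-1/(q-n-1)}$ we have
$\rho_t(x)\approx r\max\{1,(|x'|/r)^{1/(q-n)}\}$. Hence
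\[
\mathcal V(t)\le Cr^{-q}\int_{|x'|\le C}
\min\Big\{1,\Big(\frac r{|x'|}\Big)^{\frac q{q-n}}\Big\}dx' .
\]
The right side is $O(t^{1+2/(q-n-1)})$ if $\frac q{q-n}>n-1$, and
$O(t^{1+n/(q-n)})$ if $\frac q{q-n}<n-1$. In the case of equality the two
exponents agree and a factor $\ln t$ appears. So
$\mathcal V(t)\le Ct^{1+1/\gamma}\ln t$ for large $t$, and the inequality in
\eqref{gamma} implies (P2).

Conversely, fix a nonzero $\varphi\in C_0^\infty(\R^n)$. The set $\Omega$
supports $k$ disjoint translates of $\varphi(x/r)$ with $r\approx k^{-1/n}$.
Since $|Xu|\le C|\nabla u|$, this gives $\tau_k\le Ck^{(q-n)/n}$. It also
supports $k$ disjoint translates of $\varphi(x'/r,x_n/r^2)$ along the $x_n$-axis,
with $r\approx k^{-1/2}$. This gives $\tau_k\le Ck^{(q-n-1)/2}$. Thus
$\tau_k\le Ck^\gamma$, and \eqref{gamma} is proved.

Now let $f=|u|^{p-2}u$, so that $\mu=p$. For $n=2$, (L) holds with $\vartheta=2$
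(see \cite[Section 5]{CCLL1}), and $\gamma=\frac{6-p}{2(p-2)}$. For $n\ge4$ and
$\sigma=0$, the inequality $\frac{q-n}n>\frac1{p-1}$ means $q>2n-2$, and in that
range $\gamma=\frac{q-n}n$. The resulting conditions on $p>2$ are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
 & \mbox{(A1)} & \mbox{(A2)} & \mbox{Theorem \ref{thm1}}\\ \hline
n=2,\ g=g(x)\in L^2(\Omega) & p<3 & p<4 & p<\frac{5+\sqrt{17}}2\\
n=2,\ g=|u|^{\frac34p-1} & p<\frac{22}9 & p<\frac{12}5 & p<\frac{18}7\\
n\ge4,\ g=g(x)\in L^2(\Omega) & \mbox{implies (A2)} & p<\frac{2n}{n-1}
 & p<\frac{2n-2}{n-2}
\end{array}
\]
The second row is the example of \cite{CCLL1}. In the third row
$\frac{q-\tn}{\vartheta}<\frac{q-n}n$ for every $\vartheta\ge n$, so (P2) gives a
strictly larger range there than (P1).
\end{example}

\end{document}
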